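\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\wind}{\operatorname{wind}}

\title{Orphan-Free Anisotropic Voronoi Diagrams Have Embedded Duals:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Canas and Gortler showed that the straight-edge dual of an orphan-free anisotropic Voronoi diagram in the plane is an embedded mesh with convex faces, which covers the convex hull of the sites when the anisotropy is bounded.
We give a short proof of both statements, based on winding numbers.
Two dual edges cannot cross, because the angles of the quadrilateral they span would then add up to zero.
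The dual faces are identified by following a small circle around each Voronoi vertex.
The proof of embedding handles all metrics and all vertex degrees at once, and never examines the boundary of the dual.
\end{abstract}

\section{Introduction}

The Delaunay triangulation is obtained from the Voronoi diagram by joining the sites of adjacent regions with straight segments.
For the Euclidean distance these segments never cross, since two circles meet at most twice.
Meshing applications often call for elements stretched along directions that vary over the domain, and Labelle and Shewchuk~\cite{LS} and Du and Wang~\cite{DW} introduced anisotropic Voronoi diagrams for this purpose.
In the diagram of~\cite{DW}, empty circles become empty ellipses.
Two ellipses can meet four times, and the dual need not be embedded.
A region may also have \emph{orphans}: pieces that are cut off from its site.

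Canas and Gortler~\cite{CG11} proved that, in two dimensions, excluding orphans is enough to make the dual embedded.
Their proof starts from a metric of bounded anisotropy.
Estimates on distant ellipses, combined with Brouwer's theorem, identify the boundary of the dual with that of the convex hull.
A discrete Poincar\'e--Hopf theorem~\cite{GGT} then excludes foldovers, and a count of covering faces gives the embedding.
Vertices of higher degree and metrics of unbounded anisotropy are treated by two further reductions.
The only other proof we know of is their extension to convex divergences~\cite{CG15}, which follows the same plan under additional regularity assumptions.
For geodesic diagrams, embedding results are known in any dimension, but they require dense and suitably generic sites~\cite{BRW}.

In this paper we prove the theorem of~\cite{CG11} directly.
The main observation is that a path between two neighboring sites, drawn inside their two regions, turns about every other site by exactly the same angle as the straight segment between them (Lem.~\ref{lem:angle}).
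The embedding follows from this alone (Thm.~\ref{th:embedded}), with no estimates, index theorem, or reductions.
The convex hull property has a separate, brief proof (Thm.~\ref{th:hull}).

Several ingredients have earlier sources.
The empty ellipses are from~\cite{CG11}, as are the empty segments and triangles of Lem.~\ref{lem:empty}, which are used there to exclude multi-edges.
That paper also studies the convex hull by a topological argument on a large circle.
Lem.~\ref{lem:cross} is a form of the classical invariance of crossing parity that underlies the Hanani--Tutte theorem~\cite{Tutte}, a tool that has been applied to Delaunay graphs of pseudo-disks (see~\cite{KP}).
Continuous choices of argument on connected plane sets go back to Eilenberg~\cite{Eil}.
Lem.~\ref{lem:face} carries out by hand a simple case of the nerve theorem, whose use for Delaunay complexes is familiar from~\cite{ES}.

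\section{Setup}\label{sec:setup}

Let $V\subset\R^2$ be a finite set of sites, and let $Q_p$ be a symmetric positive definite matrix depending continuously on $p\in\R^2$.
As in~\cite{DW,CG11}, the distance and the Voronoi regions are
\[
D(v,p)=\left[(p-v)^tQ_p(p-v)\right]^{1/2},\qquad
R(v)=\{p : D(v,p)\le D(w,p)\text{ for all } w\in V\}.
\]
We keep the standing non-degeneracy assumptions of~\cite{CG11}: two regions meet in a set of null measure (empty interior is all we use), and the points that lie in three or more regions are isolated from each other.

The \emph{cell} $U(v)$ is the interior of $R(v)$, and $K(v)\subseteq R(v)$ is the closure of $U(v)$.
The cells are disjoint, and $v\in U(v)$.
Points that lie in only one region are dense, and each belongs to a cell, so the sets $K(v)$ cover the plane.

\begin{definition}\label{def:orphan}
The diagram is \emph{orphan-free} if every cell is connected.
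\end{definition}

In~\cite{CG11} the regions are required to be connected, and are taken to be the closed faces of an embedded graph, one face per site.
Such a diagram satisfies Def.~\ref{def:orphan}, and has $K(v)=R(v)$.
Connectedness of the closed sets $R(v)$ cannot by itself be the hypothesis: if an orphan may touch the rest of its region at a point, the theorem is false (Appendix B).
We do not assume that the interfaces between regions are curves.

\medskip
\noindent{\bf Primal diagram}.
Let $S(p)=\{v\in V: p\in K(v)\}$.
This is a non-empty set of sites closest to $p$, and it contains all of them when every $K(v)=R(v)$.
Because the sets $K(v)$ are closed,
\begin{equation}\label{eq:near}
S(x)\subseteq S(p)\quad\text{for all $x$ sufficiently close to $p$.}
\end{equation}
A \emph{Voronoi vertex} is a point $p$ with $|S(p)|\ge3$.
A \emph{Voronoi edge} is a non-empty set $E_{ab}=\{p : S(p)=\{a,b\}\}$ with $a\neq b$.
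It is \emph{incident} to the Voronoi vertices in its closure.

The proof of embedding needs only one geometric fact about $D$.

\begin{lemma}\label{lem:empty}
If $\emptyset\ne A\subseteq S(p)$, then the only sites in $\conv(A\cup\{p\})$ are those of $A$.
In particular, every site of $S(p)$ is a vertex of $\conv S(p)$.
\end{lemma}
\begin{proof}
Let $\mu=\min_{v\in V}D(v,p)$.
The function $D(\cdot,p)^2$ is strictly convex, and is at most $\mu^2$ on $A\cup\{p\}$.
At every other point of the hull it is less than $\mu^2$, so that point is not a site.
If $p$ itself is a site, then $A=S(p)=\{p\}$.
\end{proof}

\noindent{\bf Dual mesh}.
The dual $G$ has the sites as vertices, the segment $ab$ as an edge for each Voronoi edge $E_{ab}$, and the polygon $\conv S(p)$ as a face for each Voronoi vertex $p$.
By Lem.~\ref{lem:empty}, the faces are strictly convex and have positive area.

\begin{definition}\label{def:embedded}
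$G$ is an \emph{embedded mesh} if:
\begin{itemize}
\item[(a)] an edge contains no site but its endpoints, and two edges meet at most in a common endpoint;
\item[(b)] the sides of the face of $p$ are exactly the duals of the Voronoi edges incident to $p$;
\item[(c)] the interior of the face of $p$ meets no site, no edge, and no face of another Voronoi vertex.
\end{itemize}
\end{definition}

When the primal is an embedded graph, one can instead define the face of $p$ as the cycle of regions around $p$.
Appendix A checks that this gives the same mesh.

\section{Summary of Results and Outline}

We prove that the dual of an orphan-free diagram is an embedded mesh with convex faces (Thm.~\ref{th:embedded}), and that it covers $\conv V$ if the ratio of eigenvalues of $Q$ is bounded (Thm.~\ref{th:hull}).
These are Theorems 6.2 and 6.1 of~\cite{CG11}.
Sec.~\ref{sec:edges} shows that dual edges do not cross, Sec.~\ref{sec:faces} identifies the faces, and Sec.~\ref{sec:final} draws the conclusions.
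The diagram is orphan-free from now on, so any set between $U(v)$ and $K(v)$ is connected.

We write $\wind(C,z)$ for the winding number of a loop $C$ about a point $z\notin C$.
It is locally constant in $z$, and unchanged by homotopies of $C$ that avoid $z$.
We also use two textbook facts.
\begin{itemize}
\item[(T1)] A connected open set $N\subseteq\R^2$ is simply connected if $\wind(C,z)=0$ for all loops $C$ in $N$ and all $z\notin N$~\cite[Thm.~13.11]{Rudin}.
\item[(T2)] If a simply connected open subset of the plane is the union of two connected open sets, then their intersection is connected (Mayer--Vietoris~\cite[Sec.~2.2]{Hatcher}).
\end{itemize}
The second is needed only to show that Voronoi edges are connected.

\section{The Dual (Part I: edges)}\label{sec:edges}

Identify $\R^2$ with $\mathbb{C}$.
An \emph{argument about $w$} on a set $X\not\ni w$ is a continuous function $\theta:X\to\R$ with $x-w=|x-w|e^{i\theta(x)}$.
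If one exists, no loop in $X$ winds about $w$.
For $w$ off the segment $xy$, let $\angle_w(x,y)\in(-\pi,\pi)$ be the signed angle from $x-w$ to $y-w$.
If $w\notin\conv\{a,b,x\}$, then $a,b,x$ lie strictly on one side of a line through $w$, and so
\begin{equation}\label{eq:add}
\angle_w(a,x)=\angle_w(a,b)+\angle_w(b,x).
\end{equation}

\begin{lemma}\label{lem:angle}
Let $a,b\in S(p)$, possibly equal, and let $w\neq a,b$ be a site.
There is an argument $\theta_w$ about $w$ on $K(a)\cup K(b)$, and it satisfies $\theta_w(b)-\theta_w(a)=\angle_w(a,b)$.
\end{lemma}
\begin{proof}
Write $a-w=|a-w|e^{i\alpha}$, and set
\[
\theta_w(x)=
\begin{cases}
\alpha+\angle_w(a,x), & x\in K(a),\\
\alpha+\angle_w(a,b)+\angle_w(b,x), & x\in K(b).
\end{cases}
\]
By Lem.~\ref{lem:empty}, $w$ lies on none of the segments involved, so each formula is continuous on its closed domain.
If $x\in K(a)\cap K(b)$, the same lemma gives $w\notin\conv\{a,b,x\}$, and the two formulas agree by~\eqref{eq:add}.
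\end{proof}

Regard a vertex or an edge $e$ of $G$ as a set of one or two sites, and let
\[ N(e)=\{x\in\R^2 : S(x)\subseteq e\}. \]
This set contains the cells of the sites in $e$.
Its complement is the union of the $K(w)$ with $w\notin e$.

\begin{lemma}\label{lem:N}
$N(e)$ is open, connected, and simply connected.
\end{lemma}
\begin{proof}
It is open by~\eqref{eq:near}.
For $a\in e$, the set $N(e)\cap K(a)$ lies between $U(a)$ and $K(a)$, and so is connected.
These sets cover $N(e)$, and if there are two of them they share the Voronoi edge dual to $e$.
Hence $N(e)$ is connected.

Let $C$ be a loop in $N(e)$, and $w\notin e$ a site.
Lem.~\ref{lem:angle} gives $\wind(C,w)=0$.
Since $K(w)$ is connected and misses $C$, the winding number vanishes on all of $K(w)$.
Now apply (T1).
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:cross}
Let $a,b,c,d$ be distinct sites, with $a,b\in S(p)$ for some $p$, and $cd$ an edge of $G$.
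Then the segments $ab$ and $cd$ are disjoint.
\end{lemma}
\begin{proof}
By Lem.~\ref{lem:empty}, neither segment contains an endpoint of the other.
If they meet, they are therefore the diagonals of a strictly convex quadrilateral $acbd$.

The set $M=K(a)\cup K(b)$ is connected, since both parts contain $p$.
Join $c$ to $d$ by a path $\beta$ in $N(\{c,d\})$, which is disjoint from $M$.
For $z\in M$, let $\Theta(z)$ be the total angle by which $\beta$ turns about $z$.
This is continuous in $z$.
Because $\beta$ lies in $K(c)\cup K(d)$, Lem.~\ref{lem:angle} gives
\[ \Theta(a)=\angle_a(c,d),\qquad \Theta(b)=\angle_b(c,d). \]
The same lemma provides arguments $\theta_c,\theta_d$ on $M$.
The continuous function $\Theta+\theta_c-\theta_d$ takes values in $2\pi\mathbb{Z}$, so it is constant on $M$.
Subtracting its value at $a$ from its value at $b$, we find
\[ \angle_a(d,c)+\angle_c(a,b)+\angle_b(c,d)+\angle_d(b,a)=0. \]
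But these are the four interior angles of $acbd$, all taken with the same sign, and their sum is $\pm2\pi$.
\end{proof}

Every diagonal of a strictly convex polygon is crossed by another diagonal, so we obtain:

\begin{corollary}\label{cor:diag}
An edge of $G$ that joins two vertices of a face is a side of that face.
\end{corollary}

\section{The Dual (Part II: faces)}\label{sec:faces}

We now show that every side of a face is an edge, and that no face occurs twice.
Both facts come from one idea.
As far as winding numbers can tell, the regions of a face carry at most one independent loop, while each Voronoi vertex of that face requires a loop of its own.

\begin{lemma}\label{lem:face}
Let $p$ be a Voronoi vertex, and $P=\conv S(p)$.
The Voronoi edges incident to $p$ are exactly the sets $E_{ab}$ with $ab$ a side of $P$.
No Voronoi vertex $q\neq p$ has $S(q)=S(p)$.
\end{lemma}
\begin{proof}
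Let $W=\{x : S(x)\subseteq S(p),\ |S(x)|\le2\}$.
For $x\in W$ we have $N(S(x))\subseteq W$, and $S(x)$ is a vertex or a side of $P$ by Cor.~\ref{cor:diag}.
For each side $e$ of $P$ that is an edge of $G$, fix a path $\beta_e$ in $N(e)$ between its endpoints.

Let $C$ be a loop in $W$.
By compactness, it can be cut into finitely many consecutive arcs, the $i$-th lying in $N(e_i)$, where $e_i=S(x_i)$ for some $x_i$ on $C$.
The $i$-th arc ends in $N(e_i)\cap N(e_{i+1})=N(e_i\cap e_{i+1})$, with indices taken cyclically.
This set is path-connected by Lem.~\ref{lem:N}, so we may insert in it a detour to a site $u_i\in e_i\cap e_{i+1}$ and back.
The loop is now a chain of paths, the $i$-th running from $u_{i-1}$ to $u_i$ in $N(e_i)$.
By Lem.~\ref{lem:N} again, this path can be deformed inside $N(e_i)$, with its ends fixed, to a constant path or to $\beta_{e_i}$ in one of its two directions.

The sites $u_i$ form a closed walk on the boundary of $P$.
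Such a walk traverses every side the same net number $k(C)$ of times.
If $k(C)=0$, then $C$ winds about no point outside $W$.
If $k(C)\ne0$, then every side of $P$ occurs among the $e_i$.
In that case the paths $\beta_e$ join into a loop $B$, independent of $C$, and
\begin{equation}\label{eq:wind}
\wind(C,z)=k(C)\,\wind(B,z)\qquad\text{for all } z\notin W.
\end{equation}

We have $p\notin W$.
By~\eqref{eq:near} and the isolation of Voronoi vertices, every sufficiently small circle $C_p$ about $p$ lies in $W$.
Since $\wind(C_p,p)=1$, we must have $k(C_p)\neq0$.
Thus, for each side $ab$ of $P$, the set $E_{ab}$ meets all these circles, and is incident to $p$.
Conversely, a Voronoi edge incident to $p$ has both sites in $S(p)$, so it is dual to a side by Cor.~\ref{cor:diag}.

Suppose that $q\ne p$ and $S(q)=S(p)$.
Then $q\notin W$, and small circles about $q$ lie in $W$ as well.
Applying~\eqref{eq:wind} to such a circle gives $\wind(B,q)\neq0$.
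Applying it to a circle $C_p$ too small to enclose $q$ gives $\wind(B,q)=0$, a contradiction.
\end{proof}

The last lemma shows that no edge of $G$ hides several parallel edges.

\begin{lemma}\label{lem:connected}
Every Voronoi edge $E_{ab}$ is connected.
\end{lemma}
\begin{proof}
The set $N=N(\{a,b\})$ is the disjoint union of $N(\{a\})$, $N(\{b\})$, and the relatively closed set $E_{ab}$.
Suppose that $E_{ab}$ splits into disjoint, non-empty, relatively closed parts $E_1,E_2$.
Each open set $N\setminus E_i$ is connected, because it consists of two connected sets and some of their common boundary points.
These two open sets cover $N$, and their intersection $N(\{a\})\cup N(\{b\})$ is disconnected.
This contradicts Lem.~\ref{lem:N} and (T2).
\end{proof}

\section{Final Results}\label{sec:final}

\begin{theorem}\label{th:embedded}
For any continuous metric, the dual of an orphan-free diagram is an embedded mesh with strictly convex faces.
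Each of its edges is dual to one connected Voronoi edge, and each of its faces to one Voronoi vertex.
\end{theorem}
\begin{proof}
By Lem.~\ref{lem:empty}, an edge contains no site but its endpoints, so two edges with a common endpoint do not overlap.
Edges without a common endpoint are disjoint by Lem.~\ref{lem:cross}.
This proves (a) of Def.~\ref{def:embedded}, and (b) is part of Lem.~\ref{lem:face}.

Let $P$ be a face.
It contains no site but its vertices.
An edge that meets the interior of $P$ cannot leave $P$, by (a) and (b), so it would be a diagonal, contrary to Cor.~\ref{cor:diag}.
The interior of $P$ is therefore a connected component of the complement of the sites and edges.
Hence two faces with overlapping interiors are the same polygon, and come from the same Voronoi vertex by Lem.~\ref{lem:face}.
This proves (c).
Voronoi edges are connected by Lem.~\ref{lem:connected}.
\end{proof}

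If every Voronoi vertex has three sites, the mesh is a triangulation.
Otherwise, it becomes one when each face is split into a fan.
Colinear sites need no separate treatment.
For them, Lem.~\ref{lem:empty} allows no faces, and only edges between consecutive sites; all of these edges are present because the plane is connected.

\begin{theorem}\label{th:hull}
Suppose in addition that the ratio of eigenvalues of $Q$ is bounded, and that the sites are not all colinear.
Then the faces of $G$ cover $\conv V$.
In particular, the edges that belong to only one face form the boundary of $\conv V$.
\end{theorem}
\begin{proof}
We show that every interior point of $\conv V$ lies in some $\conv S(x)$.
This suffices, because the finitely many faces form a closed set, and the sites and edges are nowhere dense.

Suppose that some interior point lies in no $\conv S(x)$, and take it as the origin.
Call a vector $u$ \emph{good at $x$} if $u^tv>0$ for all $v\in S(x)$.
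The vectors good at $x$ form a convex set without $0$, which is non-empty because $0\notin\conv S(x)$.
By~\eqref{eq:near}, a vector good at $x$ is good at all nearby points.
A partition of unity therefore gives a continuous field $u(x)$ on $\R^2$ that is good at every point, and so never vanishes.

Multiplying each $Q_x$ by a positive scalar does not change the diagram, so we may assume that all eigenvalues lie in a fixed interval $[1,\Lambda]$.
Let $\conv V$ contain the disk of radius $r>0$ about the origin, and be contained in the disk of radius $\rho$.
Given $x$, some site $w$ has $w^tQ_xx\ge r\|Q_xx\|\ge r\|x\|$.
For $v\in S(x)$, expanding $D(v,x)^2\le D(w,x)^2$ gives
\[ 2\,v^tQ_xx\ \ge\ 2\,w^tQ_xx-w^tQ_xw\ \ge\ 2r\|x\|-\Lambda\rho^2. \]
Thus $Q_xx$ is good at every $x$ on the circle $\|x\|=\Lambda\rho^2/r$.
On this circle, the linear homotopy from $u(x)$ to $Q_xx$ avoids $0$.
So does the linear homotopy from $Q_xx$ to $x$, since $x^tQ_xx>0$.
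Hence $u$ winds once about $0$ along the circle, and must vanish inside it, a contradiction.
\end{proof}

\section{Conclusion and Open Questions}

The embedding theorem rests on two facts: the cells are connected, and no site lies in the hull of a point and some other sites closest to it.
Together they force the curved and the straight dual edges to turn about the sites in the same way.
The quadratic form of the distance plays no further part.
In particular, the proof of Thm.~\ref{th:embedded} applies unchanged to non-degenerate, orphan-free diagrams of any continuous $D$ for which $D(\cdot,p)$ is strictly convex with its minimum at $p$.
This is the type of divergence studied in~\cite{CG15}, and we need neither differentiability nor bounded anisotropy for the embedding.

The proof of Thm.~\ref{th:hull} does not use orphan-freedom to cover the hull, and with degree in place of winding number that argument works in any dimension.
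Lemmas~\ref{lem:cross} and~\ref{lem:face}, however, are planar.
We do not know what topological condition on the regions should replace orphan-freedom in three dimensions.

\section*{Appendix A: The combinatorial dual}

Suppose that the primal is an embedded graph, as in~\cite{CG11}.
Its combinatorial dual has an edge for each primal edge.
For each Voronoi vertex $p$, it has a face bounded by the closed walk dual to the edges met on going around $p$.
By Lem.~\ref{lem:connected}, its edges are those of $G$, without repetition.
By Lem.~\ref{lem:face}, the walk around $p$ uses all sides of $\conv S(p)$ and no other edge.
It is therefore the boundary of this polygon, traversed once, provided that no Voronoi edge has both ends at $p$.

If $E_{ab}$ had both ends at $p$, then $J=E_{ab}\cup\{p\}$ would be a Jordan curve.
Near a point of $E_{ab}$, all points off $J$ belong to $N(\{a\})$ or $N(\{b\})$, and some of them are inside $J$.
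One of these two connected sets, say $N(\{b\})$, would then lie inside $J$.
The loop $J\subseteq K(a)$ would wind about $b$, contrary to Lem.~\ref{lem:angle}.

\section*{Appendix B: Orphans attached at a point}

This example shows why connectedness must be asked of the cells, and not only of the closed regions.
Take the four sites $(\pm1,0)$ and $(0,\pm1)$.
For $p=(x,y)$, set
\[ h=\max\{0,\,2-10\|p\|\},\qquad Q_p=\operatorname{diag}\big(1-2h|y|,\ 1-2h|x|\big). \]
Since $h\|p\|\le1/10$, the eigenvalues of $Q$ lie in $[4/5,1]$.
The squared distance to the nearer of $(\pm1,0)$, minus the squared distance to the nearer of $(0,\pm1)$, is
\[ (1-2h|y|)(1-2|x|)-(1-2h|x|)(1-2|y|)=2(1-h)(|y|-|x|). \]
The diagram is thus the Euclidean one outside the disk $\|p\|\le1/10$, while inside the disk the two pairs of sites exchange roles.

The region of $(1,0)$ consists of the set $\{x\ge|y|,\ \|p\|\ge1/10\}$ and the two sectors $\{0\le x\le|y|,\ \|p\|\le1/10\}$, which touch that set at its corners.
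It is connected, although its interior is not, and the other regions are its rotations.
The interfaces have null measure, and only five points lie in three or more regions.
Yet $(0,1/20)$ lies on a Voronoi edge of the sites $(\pm1,0)$, and $(1/20,0)$ lies on a Voronoi edge of the sites $(0,\pm1)$.
The two dual edges cross.

\end{document}
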